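# Higher-derivative acoustic vortex at vanishing drain: exact absorption, Aharonov-Bohm scattering and superresonance beyond 100%

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sound scattering by the rotating acoustic black hole of the Abelian Higgs model with higher-derivative terms, and solve its limit of vanishing drain at every frequency. The horizon becomes an absorbing boundary, and each partial wave converges to an expression in spheroidal functions. The limiting absorption cross section is finite, which corrects a divergence reported earlier. We also prove that an arbitrarily weak higher-derivative coupling breaks the 100% ceiling on superresonance found numerically for the ordinary draining bathtub. We find the threshold for this at fast rotation, show that the gain can exceed 170%, and show that it never exceeds 483%.

## I. Introduction

Unruh showed in 1981 that sound in an irrotational flow propagates as a scalar field on a curved spacetime [1]. The standard rotating example is the draining bathtub, with drain $D$ and circulation $C$ [2]. It amplifies co-rotating waves of low frequency, an effect called superresonance [3,4], which has been seen in a water tank [5]. Numerically, the gain in reflected flux grows with $C/D$ but never passes 100% [6]. Choy et al. [6] asked whether a ceiling is a generic property of superresonance. Larger gains are known in other settings, such as 138% for gravitational waves on Kerr [7].

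A vortex also produces an analogue of the Aharonov-Bohm effect [8,9], which the drain makes asymmetric [10]. The absorption cross section of the bathtub runs from $2\pi D$ at low frequency to $4\sqrt{C^2+D^2}$ at high frequency [11]. The low-frequency value is an instance of the general area law [12]. Recent work treats the ordinary vortex without a drain [13] and a slowly rotating, Lorentz-violating bathtub [14].

Anacleto, Brito, Campos and Passos [15] studied these effects for an acoustic metric with a higher-derivative coupling $\lambda$. Their main conclusion was that absorption survives as $D\to0$. They reached it for the mode $m=0$ at low frequency, with a cross section that grows like $\lambda^2C^2/D$. They also found weaker superresonance as $\lambda$ increases, for the parameters they plotted.

In this paper we treat the same radial equation without truncation and obtain three results.

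1. For every frequency and every $m$, the scattering matrix converges as $D\to0$, with error $O(D^2)$, to the closed form (26). The Aharonov-Bohm amplitude converges as well.
2. The total absorption converges to the finite function (29). It tends to $2\pi\sqrt{2\lambda^2(1+2\lambda^2)}\,C$ at low frequency and to $4(1+2\lambda^2)C$ at high frequency. There is no $1/D$ growth.
3. At fast rotation the gain passes 100% in a band of frequencies when $1+2\lambda^2(1+C^2/D^2)>\sqrt2\,m$. For every sufficiently small $\lambda>0$ it passes 170% once the drain is small enough. For all parameters it is at most $2+2\sqrt2$.

The tools are classical. We use a hyperbolic-distance form of comparison estimates for one-dimensional scattering and the Riccati equation [16], a monotonicity argument in the spirit of Hartman [17], Hille's Green transform [18], and the Liouville transformation [19].

Section II sets up the radial problem and then treats superresonance, the Aharonov-Bohm effect and absorption in turn. Section III contains our conclusions.

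## II. The effective acoustic metric

With $K=1+2\lambda^2$, the line element of Ref. [15] can be written as

$$ds^2=\mathcal F\,dt^2-K(d\vec x-\vec v\,dt)^2,\qquad \mathcal F=1-K(K-1)v^2,\qquad \vec v=\frac{-D\hat r+C\hat\phi}{r}.\tag{1}$$

We take $C>0$ and $\omega>0$, and put $k=\sqrt K\omega$, $c=\sqrt KC$, $d=\sqrt KD$. The metric degenerates at $r_s$, and has its horizon at $r_h$ and its ergosurface at $r_e$, where

$$r_s^2=(K-1)(c^2+d^2),\qquad r_h^2=r_s^2+d^2,\qquad r_e^2=r_h^2+c^2.\tag{2}$$

Thus $\mathcal F=1-r_s^2/r^2$. Let $f=1-r_h^2/r^2$ and $F=f/\sqrt{\mathcal F}$. The function $F$ is increasing, and $f\le F\le1$.

In the stationary coordinates $(\tau,r,\varphi)$ of Ref. [15], a Klein-Gordon mode $H(r)e^{im\varphi-i\omega\tau}$ satisfies

$$H''+QH=0,\qquad Q=p^2-m^2f,\qquad p=kr-\frac{cm}{r}.\tag{3}$$

A prime denotes $d/du$, with $du=dr/(rF)$. Expanding the square gives

$$Q=k^2r^2+\frac{m^2r_e^2}{r^2}-m^2-2kcm.\tag{4}$$

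Now set $r=r_h\cosh\theta$, $\kappa=kr_h$, $g=cm/r_h$ and $\delta=d/r_h\in[0,1]$. Then

$$p=\kappa\cosh\theta-g\,\mathrm{sech}\,\theta,\qquad f=\tanh^2\theta,\qquad J\equiv\frac{du}{d\theta}=\sqrt{1+\frac{\delta^2}{\sinh^2\theta}}.\tag{5}$$

The ordinary bathtub is $\delta=1$. For $\lambda>0$, the limit $D\to0$ is $\delta\to0$.

For $\delta>0$ the ingoing solution behaves as $e^{-ip_hu}$ at the horizon, where $p_h=\kappa-g$. For $\delta=0$ we have $u=\theta\ge0$, and we impose

$$H'=-ip_hH\quad\text{at }\theta=0.\tag{6}$$

This is an absorbing condition of the kind used in the membrane description of horizons [20]. Section II B proves that the limit $D\to0$ selects it.

Let $H_+\sim r^{-1/2}e^{ikr}$ be the outgoing solution. The ingoing solution is proportional to $\overline{H_+}+\mathcal RH_+$, and the scattering matrix is $S_m=i(-1)^m\mathcal R$. Write $z_+$ and $z_h$ for the logarithmic derivatives of the outgoing and ingoing solutions. Both solve $z'+z^2+Q=0$, and at any point

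$$\mathcal R=-\frac{\overline{H_+}}{H_+}\,\frac{\bar z_+-z_h}{z_+-z_h}.\tag{7}$$

The absorbed fraction is $\Gamma_m=1-|S_m|^2$, and the gain is $Z_m=-\Gamma_m$. If $p_h=0$, the ingoing solution is real and $\Gamma_m=0$. Otherwise let $z_-$ be whichever of $z_h,\bar z_h$ lies in the upper half-plane.

The hyperbolic distance in that half-plane is given by $\sinh(\rho/2)=|z_1-z_2|/(2\sqrt{\mathrm{Im}\,z_1\,\mathrm{Im}\,z_2})$. With $\rho=\rho(z_+,z_-)$, Eq. (7) yields

$$\Gamma_m=\cosh^{-2}\frac\rho2\quad(p_h>0),\qquad Z_m=\sinh^{-2}\frac\rho2\quad(p_h<0).\tag{8}$$

The Riccati flow acts by real Möbius maps, which are isometries. Take any trial function $\tilde z(u)$ in the upper half-plane and pull it back by this flow. The length of the resulting curve bounds the change in its distance from an exact solution $z$:

$$\Big|\,\rho(z,\tilde z)\big|_{u_1}^{u_2}\Big|\le\int_{u_1}^{u_2}\frac{|\tilde z'+\tilde z^2+Q|}{\mathrm{Im}\,\tilde z}\,du.\tag{9}$$

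We call $\tilde z'+\tilde z^2+Q$ the defect of $\tilde z$.

**A barrier estimate.** Suppose that $p_h\ne0$ and that $Q$ is negative somewhere. With $x=r^2$, Eq. (4) gives $Q=k^2(x-x_1)(x-x_2)/x$, where $r_h^2<x_1<x_2$. For a solution $z$ in the upper half-plane, define $B=\mathrm{Re}\,z/\mathrm{Im}\,z$. Where $Q>0$, define also

$$A=\frac{|z|^2+Q}{2\sqrt Q\,\mathrm{Im}\,z}\ge1,\qquad \epsilon=-\frac{Q'}{4Q^{3/2}}.$$

The Riccati equation gives

$$B'=\frac{|z|^2-Q}{\mathrm{Im}\,z},\qquad A'=\epsilon B'.\tag{10}$$

Direct differentiation of $Q$ gives

$$|\epsilon|=\frac{x-r_h^2}{2k\sqrt{(x-r_s^2)\,|x-x_1|\,|x-x_2|}}\left[\frac{x}{|x-x_1|}+\frac{x_2}{|x-x_2|}\right].\tag{11}$$

On $(r_h^2,x_1)$, $\epsilon$ is positive and increasing, because $(x-r_h^2)/\sqrt{x-r_s^2}$ and all the remaining factors increase. On $(x_2,\infty)$, $-\epsilon$ is positive and decreasing. Indeed $(x-r_h^2)/\sqrt{(x-x_1)(x-x_2)}$, $(x-r_s^2)^{-1/2}$ and the bracket all decrease there.

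For $z_-$ we have $A\to1$, $B\to0$ and $\epsilon\to0$ at the horizon. Put $M=\int B\,d\epsilon$, integrated from the horizon. Then (10) gives $\epsilon B-M=A-1\ge0$. Hence $M/\epsilon$, which starts at zero, is nondecreasing, and so $\epsilon B\ge M\ge0$. This proves $B_-\ge0$ at $x_1$. The same argument for $-\bar z_+$, run inward from infinity, proves $B_+\le0$ at $x_2$.

Inside the barrier, (10) implies $B'\ge2\sqrt{-Q}\sqrt{1+B^2}$. Therefore

$$\operatorname{arsinh}B_-\ge2\int_{x_1}^{x}\!\sqrt{-Q}\,du,\qquad \operatorname{arsinh}B_+\le-2\int_x^{x_2}\!\sqrt{-Q}\,du.\tag{12}$$

Since $\operatorname{arsinh}B$ is the signed distance from the imaginary axis, Eq. (8) gives

$$|\Gamma_m|\le\sinh^{-2}I_m,\qquad I_m=\int_{x_1}^{x_2}\sqrt{-Q}\,du.\tag{13}$$

When $p_h<0$, $Q$ is negative at the corotation radius $r_0=\sqrt{cm/k}$. So $I_m>0$, and the denominator of (7) never vanishes.

If $|m|\ge32kr_e$, Eq. (4) gives $-Q\ge(3m/4)^2$ on $4r_e\le r\le|m|/4k$. Using $du\ge dr/r$ in (13), we obtain, for every $\delta\in[0,1]$,

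$$|\Gamma_m|\le16\left(\frac{16kr_e}{|m|}\right)^{3|m|/2}\qquad(|m|\ge32kr_e).\tag{14}$$

### A. Superresonance phenomenon

Here $m\ge1$ and $\varpi\equiv\omega/m\Omega=\kappa/g\in(0,1)$, where $\Omega=C/r_h^2$.

**An upper bound.** Put $r=r_0e^w$. Then $p=2kr_0\sinh w$, $du=dw/F$, and

$$f=1-\varpi e^{-2w},\qquad \mathcal F=1-(1-\delta^2)\varpi e^{-2w}.$$

Consider the half-strip $\mathrm{Re}\,w\ge0$, $0\le\mathrm{Im}\,w\le\pi/2$, and write $\gamma=\arg\sinh w$ and $\vartheta=\arg F$. The argument of $1-se^{-2w}$ is nondecreasing for $s\in[0,1]$, and ends at $\gamma-\mathrm{Im}\,w$. Hence

$$0\le\vartheta\le\arg f\le\gamma\le\pi/2.$$

Follow a path from $w=0$ with direction $\arg dw=\min(\pi/4+\vartheta,\pi/2)$ until it reaches $\mathrm{Im}\,w=\pi/2$. Then continue horizontally to infinity, where $H_+$ decays exponentially. Integrating $d(H_+'\overline{H_+})$ along the path gives

$$-z_+|H_+|^2\Big|_{r_0}=\int\Big[\,|H_+'|^2\,\overline{du}+m^2|H_+|^2f\,du-|H_+|^2p^2du\Big].\tag{15}$$

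On the horizontal part, all three terms are nonnegative. On the first part $\mathrm{Im}\,w\ge\mathrm{Re}\,w$, so $\gamma\ge\pi/4$. There

$$\arg du=\min\left(\frac\pi4,\frac\pi2-\vartheta\right)\in\left[0,\frac\pi4\right],\qquad \arg(p^2du)=2\gamma+\arg du\in\left[\frac{3\pi}4,\frac{5\pi}4\right].$$

Every term of (15) therefore has its argument in $[-\pi/4,3\pi/4]$. It follows that $B_+\le-1$ at $r_0$. Since $B_-\ge0$ there by (12), we get $\rho\ge\operatorname{arsinh}1$. For all $\lambda$, $C$, $D$, $m$ and $\omega$, then,

$$\boxed{Z_m\le2+2\sqrt2.}\tag{16}$$

**Fast rotation.** Fix $m$, $\delta$ and $\varpi$, and let $g\to\infty$. In physical variables,

$$\delta^{-2}=1+2\lambda^2\left(1+\frac{C^2}{D^2}\right),\qquad g=\frac{mC}{\sqrt{KD^2+2\lambda^2C^2}}.$$

So $\lambda$ and $D/C$ tend to zero together. For $\delta=0$ we continue $p$ and $f$ as constants to $u<0$, which reproduces (6).

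Define an increasing variable $\zeta$ by $g\zeta^2/2=\int_{r_0}^rp\,du$, and put $H=(du/d\zeta)^{1/2}W$. This changes $z_\pm$ by a real affine map, so it preserves $\rho$. Equation (3) becomes

$$W_{\zeta\zeta}+\big[g^2\zeta^2-V(\zeta)\big]W=0,\qquad V=\Big(\frac{du}{d\zeta}\Big)^2\Big[m^2f+\tfrac12\{\zeta,u\}\Big],\tag{17}$$

where the braces denote the Schwarzian derivative.

The function $V$ does not depend on $g$. It is smooth except for one jump, at the boundary, when $\delta=0$. At the two ends $u$ grows like $2\ln\zeta$ or like $-\zeta^2$, and this gives $V=O(\zeta^{-2})$ and $V_\zeta=O(|\zeta|^{-3})$. In particular $V$ has bounded variation. Expanding $\zeta(u)$ to third order at $r_0$ gives

$$\frac{V(0)}g=\frac{m^2f+\frac18(\ln p')''}{p'}\bigg|_{r_0}.\tag{18}$$

In the variable $y=\sqrt g\,\zeta$, the equation is $W_{yy}+(y^2-e)W=0$, with $e(y)=V(y/\sqrt g)/g$. For constant $e$, the outgoing parabolic cylinder function has logarithmic derivative

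$$-2e^{-i\pi/4}\,\frac{\Gamma(3/4+ie/4)}{\Gamma(1/4+ie/4)}=z_0\Big[1+\frac{i\pi e}4+O(e^2)\Big]$$

at $y=0$, where $\Gamma$ is Euler's function and $\arg z_0=3\pi/4$. Let $W_0$ be this solution for $e=0$, normalized by $W_0(0)=1$. First-order perturbation theory on the ray $\arg y=\pi/4$, rotated back to the real axis, gives $\int_0^\infty W_0^2\,dy=-i\pi z_0/4$.

For the actual $e(y)$, we have $|W_0|^2=O(1/(1+y))$ and $\int_0^\infty|e|\,dy/(1+y)=O(g^{-1}\ln g)$. The Volterra series for the outgoing solution therefore gives, at $y=0$,

$$z_+=z_0-\int_0^\infty e\,W_0^2\,dy+O(g^{-2}\ln^2g)=z_0\Big[1+\frac{i\pi V(0)}{4g}+o(g^{-1})\Big].$$

The second equality follows by integrating by parts, since $V$ has bounded variation and $\int_y^\infty W_0^2\to0$.

The mirror argument on $y<0$ gives $z_-=-\bar z_++o(g^{-1})$. By (8),

$$Z_m=\tan^2\Big(\frac\pi4-\frac{\pi V(0)}{4g}\Big)+o(g^{-1})=1-\frac{\pi V(0)}g+o(g^{-1}).$$

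This agrees with the formal higher-order WKB correction of Iyer and Will [21].

To evaluate (18), use $d/du=2xF\,d/dx$ and $p'=k(x+r_0^2)(x-r_h^2)/(x\sqrt{x-r_s^2})$. Put $\Upsilon=1-(1-\delta^2)\varpi$ and $\ell=(1-\varpi)/\Upsilon$. At $r_0$ one finds

$$\frac f{p'}=\frac1{2g}\sqrt{\frac\Upsilon\varpi},\qquad(\ln p')''=f\Big[2\ell-\frac{4-3\ell}{\Upsilon^2}\Big].$$

We obtain

$$\boxed{Z_m=1-\frac\pi{2g}\sqrt{\frac\Upsilon\varpi}\left[m^2+\frac\ell4-\frac{4-3\ell}{8\Upsilon^2}\right]+o(g^{-1}).}\tag{19}$$

Both $\ell$ and $\Upsilon$ are nonincreasing in $\varpi$. The bracket therefore decreases strictly, from $m^2+1/8$ at $\varpi=0$ to $m^2-1/(2\delta^4)$ at $\varpi=1$. It is negative in a band below $m\Omega$ if and only if

$$\boxed{1+2\lambda^2\Big(1+\frac{C^2}{D^2}\Big)>\sqrt2\,m.}\tag{20}$$

At each fixed $\varpi$ in that band, the gain exceeds 100% for all large $g$. At $\delta=0$ the band is $1-(8m^2+2)^{-1/2}<\varpi<1$. If (20) fails, the gain at each fixed $\varpi$ approaches 100% from below. This includes $\lambda=0$, in agreement with Ref. [6].

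**The edge of the band.** Near $\varpi=1$ the excess over 100% is of order one. Take $\delta=0$, so that $g=m/(\sqrt2\lambda)$. Set $\kappa=g-\beta g^{1/3}$ with fixed $\beta>0$, and $\theta=g^{-1/3}s$. As $\lambda\to0$, Eqs. (3) and (6) converge on bounded $s$-intervals to

$$H_{ss}+P^2H=0,\qquad P=s^2-\beta,\qquad H_s(0)=i\beta H(0).\tag{21}$$

The outgoing condition converges too. For $s\ge s_1\ge2\sqrt\beta$ and large $g$, we have

$$p\ge\frac{g\sinh^2\theta}{4\cosh\theta},\qquad|p'|\le2g\sinh\theta,\qquad|p''|\le2g\cosh\theta.$$

The trial function $ip-p'/2p$ then has defect $O(\coth^2\theta)$. By (9), its distance from $z_+$ at $s_1$ is $O(s_1^{-3}+g^{-2/3})$. The corresponding distance for (21) is $O(s_1^{-3})$. Letting $g\to\infty$ and then $s_1\to\infty$ shows that $Z_m$ tends to the gain $Z_*(\beta)$ of problem (21).

We now bound $Z_*(3/4)$. For $s\ge2$ take

$$\tilde z=iP-\frac sP+\frac{iq}{2P},\qquad q=\frac2P+\frac9{4P^2}.$$

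Its defect is $\frac i2P(q/P^2)_s-q^2/4P^2$. We have $\mathrm{Im}\,\tilde z\ge P$, $q\le2.7/P$ and $ds\le dP/4$, and $q/P^2$ decreases. Hence (9) gives, at $s=2$,

$$\rho(z_+,\tilde z)\le\frac q{2P^2}\bigg|_{s=2}+\int_2^\infty\frac{q^2}{4P^3}\,ds<0.041,\qquad\tilde z(2)\simeq-0.6154+3.3774\,i.$$

The inner solution has $H(2)=\sum t_n$ and $H_s(2)=\frac12\sum nt_n$, where $t_0=1$, $t_1=3i/2$, terms with negative index vanish, and

$$(n+1)(n+2)\,t_{n+2}=-\tfrac94t_n+24t_{n-2}-64t_{n-4}.\tag{22}$$

The terms $t_{40},\dots,t_{45}$ are below $5\times10^{-5}$ in modulus. By (22), each later term is less than $0.044$ times the largest of the six before it. Summing by hand through $n=45$ gives, each within $10^{-3}$,

$$H(2)=0.1172+0.6415\,i,\qquad H_s(2)=-1.5768-2.2324\,i.$$

These values reproduce the conserved flux $\mathrm{Im}(H_s\bar H)=3/4$. They imply

$$\sinh\frac{\rho(z_-,\tilde z)}2=\frac{|H_s-\tilde zH|}{\sqrt{3\,\mathrm{Im}\,\tilde z}}<0.734.$$

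The triangle inequality then gives $\rho(z_+,z_-)/2<0.701$, so $Z_*(3/4)>1.73$.

The convergence proved in the next subsection carries this over to positive drain. For each $m\ge1$, each sufficiently small $\lambda>0$, and then each sufficiently small $D/C>0$,

$$\boxed{Z_m>1.7\quad\text{at}\quad\omega=m\Omega\Big[1-\tfrac34\big(2\lambda^2/m^2\big)^{1/3}\Big].}\tag{23}$$

### B. Analogue Aharonov-Bohm effect

From now on $\lambda>0$ and $C$ are fixed.

**The partial waves as $D\to0$.** Write the ingoing solution as $H=e^{-ip_hu}\chi$. Then $\chi\to1$ at the horizon, and

$$\chi'(u)=-\int^ue^{2ip_h(u-\tilde u)}\,(Q-p_h^2)\,\chi\,d\tilde u,$$

with the integral starting at the horizon. Since $Q-p_h^2=O(\theta^2)$ and $J\le\coth\theta$, iteration gives $\chi=1+O(\theta^2)$ and $H'+ip_hH=O(\theta^2)$, uniformly in $\delta\in[0,1]$.

Let $G(\theta)$ solve the $\delta=0$ problem (6), with the same $\kappa$, $g$, $m$ and with $G(0)=1$. Then

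$$\frac d{d\theta}\big(HG_\theta-H'G\big)=(J-1)\big(H'G_\theta+QHG\big).\tag{24}$$

The last bracket is $O(\theta^2)$, because its terms in $p_h^2$ cancel. Also $0\le J-1\le\delta^2/(2\sinh^2\theta)$. So the right side is $O(\delta^2)$ uniformly near $\theta=0$, where $HG_\theta-H'G$ tends to zero. At a small fixed $\theta_1$ it follows that $z_h=G_\theta/G+O(\delta^2)$.

On $\theta\ge\theta_1$, the equation in $r$ has coefficients that are smooth in $(\delta^2,\kappa,g)$ and analytic at $r=\infty$. The normalized solution $H_+$ is therefore smooth in these parameters. They are in turn smooth functions of $D^2$, and the denominator of (7) does not vanish at $\delta=0$. Hence $S_m=S_m^0+O(D^2)$, locally uniformly in $\omega>0$, where $S_m^0$ belongs to problem (6) with

$$\kappa=\sqrt2\,\lambda K\omega C,\qquad g=\frac m{\sqrt2\,\lambda}.$$

This limit problem can be solved exactly. The substitution $\eta=\sinh\theta$, $H=(1+\eta^2)^{1/4}\Phi(\eta)$ gives

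$$\frac d{d\eta}\Big[(1+\eta^2)\frac{d\Phi}{d\eta}\Big]+\Big[\kappa^2\eta^2-\Lambda+\frac{\mu^2}{1+\eta^2}\Big]\Phi=0,\tag{25}$$

where $\mu^2=m^2+g^2+\frac14$ and $\Lambda=m^2+2\kappa g-\kappa^2-\frac14$. This is the radial oblate spheroidal equation. For $m=0$ it is equivalent to the modified Mathieu equation.

Let $\Phi_m\sim e^{i\kappa\eta}/\eta$ be its outgoing solution, and let a dot denote $d/d\eta$. Equation (7) becomes

$$\boxed{S_m=-i(-1)^m\,\frac{\overline{\dot\Phi_m(0)}+i(\kappa-g)\overline{\Phi_m(0)}}{\dot\Phi_m(0)+i(\kappa-g)\Phi_m(0)}+O(D^2).}\tag{26}$$

**Large angular momenta.** Define $R\propto e^u$, normalized so that $R/r\to1$ at infinity. From $f\le F\le1$ we get $0\le r^2-R^2\le r_h^2$. Fix $k$, keep $D$ bounded, and take $|m|$ large. For $r\ge r_1=|m|/8k$, Eq. (4) reads

$$Q=k^2R^2-(m^2+2kcm)+\Delta,$$

where $|\Delta|\le\Delta_0$ for a constant $\Delta_0$ independent of $m$ and $D$.

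At $r_1$, Eq. (12) gives $B_-\ge0$ and $-B_+\ge\sinh(\frac32|m|\ln2)$. The last factor in (7) therefore equals 1 up to an exponentially small error. What remains is the reflection coefficient of a Dirichlet wall at $r_1$.

By Sturm comparison, the phase shift of this wall problem lies between those for Bessel's equation in $kR$ with orders $\nu_\pm=(m^2+2kcm\pm\Delta_0)^{1/2}$. These phase shifts equal $\frac\pi2(|m|-\nu_\pm)$ up to exponentially small terms, because the Bessel ratio $J_\nu/Y_\nu$ is exponentially small at arguments below $\nu/4$. With $\tilde\alpha=kc=K\omega C$, we conclude that

$$S_m=e^{-i\pi\tilde\alpha\,\mathrm{sgn}\,m}+O(1/|m|),\tag{27}$$

uniformly in $D$.

The scattering amplitude is $f_\omega=(2\pi ik)^{-1/2}\sum_m(S_m-1)e^{im\varphi}$. Summing the leading term of (27), we find for $\varphi\ne0$

$$f_\omega(\varphi)=\frac{\sin(\pi\tilde\alpha)\cot(\varphi/2)+N_D(\varphi)}{\sqrt{2\pi ik}},\tag{28}$$

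where $N_D$ is square integrable. By (26), (27) and dominated convergence of its Fourier coefficients, $N_D$ converges in $L^2$ as $D\to0$.

The Aharonov-Bohm singularity is thus independent of the drain, and the whole amplitude has a zero-drain limit determined by (26). Unlike the lowest-order amplitude of Ref. [15], this holds for every $\tilde\alpha$.

### C. Absorption

The absorption cross section is $\sigma_{abs}=k^{-1}\sum_m\Gamma_m$. By (14) the sum converges uniformly for bounded $D$, so we may take $D\to0$ term by term. Using (26) and the conserved flux $(1+\eta^2)\,\mathrm{Im}(\dot\Phi_m\overline{\Phi_m})=\kappa$, we obtain

$$\boxed{\sigma_0(\omega)\equiv\lim_{D\to0}\sigma_{abs}=4\lambda\sqrt{2K}\,C\sum_{m=-\infty}^\infty\frac{\kappa-g}{\big|\dot\Phi_m(0)+i(\kappa-g)\Phi_m(0)\big|^2}.}\tag{29}$$

Here $g=m/(\sqrt2\lambda)$, and the sum is finite at every $\omega>0$. The two estimates that follow are uniform for $0\le D\le D_0$, so they commute with the limit $D\to0$.

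**Low frequency.** By (14), the modes $m\ne0$ contribute $O(k^{1/2})$ to $\sigma_{abs}$. For $m=0$ we apply (9) on each side of $r=2r_h$.

Inside, the constant trial function $i\kappa$ has defect $k^2(r^2-r_h^2)$. Since $F\ge f$, its distance from $z_-$ is at most $3\kappa/2$.

Outside, let $\tilde z$ be the logarithmic $u$-derivative of the Hankel function $\mathcal H=H_0^{(1)}(kR)$. Its defect is at most $\kappa^2$, and $\mathrm{Im}\,\tilde z=2/(\pi|\mathcal H|^2)$. Its distance from $z_+$ is therefore $O(\kappa^2|\ln\kappa|^3)$.

At the matching point $\mathcal H'=2i/\pi+O(\kappa^2|\ln\kappa|)$ and $\mathcal H=O(|\ln\kappa|)$. Equation (8) gives

$$\Gamma_0=\frac{(8\kappa/\pi)\,[1+O(\kappa)]}{|\mathcal H'+i\kappa\mathcal H|^2}=2\pi\kappa\,[1+O(\kappa|\ln\kappa|)].$$

Consequently

$$\sigma_{abs}=2\pi\sqrt{K^2D^2+2\lambda^2KC^2}+O(\omega^{1/2}).\tag{30}$$

The leading term is $2\pi r_h$, which also appears in Ref. [15]. There the square root is expanded in powers of $\lambda^2C^2/D^2$ before $D$ is sent to zero, and that step produces the $1/D$ growth. Table I compares the two expressions. The small-$D$ values listed as numerical in Ref. [15] follow the truncated formula and are incompatible with (30).

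**Table I.** Zero-frequency absorption for $C=1.5$ and $\lambda=0.1$.

| $D$ | 1 | 0.1 | 0.01 | 0.001 | $\to0$ |
|---|---|---|---|---|---|
| Formula of Ref. [15] | 6.551 | 2.083 | 14.48 | 144.2 | $\infty$ |
| Eq. (30) | 6.549 | 1.491 | 1.348 | 1.346 | 1.346 |

**High frequency.** Put $b=m/k$ and $b_\pm=-2c\pm2r_e$. For $b\neq0$, the minimum of $Q/k^2$ over $r>0$ is $2|b|r_e-2cb-b^2$, attained at $r^2=|b|r_e$. Hence $Q>0$ on $r\ge r_h$ when $b_-<b<b_+$. For $b$ outside $[b_-,b_+]$ the minimum is negative. It then lies outside the horizon, because $|b|>2(r_e-c)>r_h^2/r_e$.

Let $b$ lie in a compact subset of $(b_-,b_+)$. Then $p_h>0$, since $b_+<r_h^2/c$. The trial function $i\sqrt Q-Q'/4Q$ has the right limits at both ends, and its defect is $5Q'^2/16Q^2-Q''/4Q$. The integral in (9) is $O(1/k)$, uniformly in $\delta$ because $F$ is monotone and bounded by 1. Thus $\Gamma_m\to1$.

For $b$ at a fixed distance outside $[b_-,b_+]$, Eqs. (13) and (14) make the total contribution exponentially small. By (16), the modes with $b$ within $\varepsilon$ of $b_\pm$ contribute $O(\varepsilon+1/k)$. Letting $k\to\infty$ and then $\varepsilon\to0$, we find

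$$\lim_{\omega\to\infty}\sigma_{abs}=b_+-b_-=4K\sqrt{C^2+D^2}.\tag{31}$$

In particular,

$$\boxed{\sigma_0(0^+)=2\pi\sqrt{2\lambda^2(1+2\lambda^2)}\;C,\qquad\sigma_0(\infty)=4(1+2\lambda^2)\,C.}\tag{32}$$

## III. Conclusions

When the drain of the higher-derivative vortex is turned off, the horizon merges with the circle on which the metric degenerates and leaves the absorbing condition (6). The resulting scattering problem is solved by (26) at all frequencies. Absorption survives, as Ref. [15] proposed, but it stays finite and is given by (29).

The same regime changes superresonance. The question of Ref. [6] has a definite answer for this family of metrics: a ceiling exists, but it is not 100%. The supremum of the gain lies between 1.7 and $2+2\sqrt2$, and (20) marks where 100% is crossed at fast rotation. We have not determined the exact supremum, or an explicit range of $\lambda$ for (23).

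These results concern the effective metric (1). As in Ref. [15], the fourth-order term of the underlying wave equation has been dropped. The flow near $r_s$ is also very fast when $\lambda$ is small, so whether the full Abelian Higgs model reproduces these effects remains a separate question.
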